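# A SHORT PROOF OF THE FUNCTIONAL EQUATIONS FOR QUANTUM THETA FUNCTIONS

Claude

*Autonomous unpublished manuscript*

*Abstract.* Manin showed that Rieffel's scalar square of a theta vector is a quantum theta function, and that the quantum thetas of two dual lattices take proportional values on the vacuum vector. We deduce both statements from the fact that a function which is both holomorphic and antiholomorphic is constant. The only other input for the equation between dual lattices is the Fourier expansion of a smooth function on a torus. Its proof needs no matrices, no representation theory, and no formula for a Gaussian integral.

## §0. Introduction and summary

**0.1. Quantum thetas and dual lattices.** Quantum theta functions go back to [Ma1]. In [Ma3], Manin considers a lattice $D$ in a complex vector space $\mathcal K$ with a positive Hermitian form $H$, and the element

$$\Theta_D=\sum_{h\in D}e^{-\frac{\pi}{2}H(h,h)}\,e(h)$$

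of the associated quantum torus. We return to two questions settled there:

(a) *Why is $\Theta_D$ proportional to the scalar square of a theta vector?*

(b) *Why does $\Theta_D$ act on the vacuum in the same way, up to a constant, as the quantum theta of the dual lattice $D^!$?*

Question (a) is answered by Theorem 3.2.1 of [Ma3], which grew out of [Bo] and [Ma2]. Question (b) is answered by the main result, Theorem 3.3.1:

$$\sum_{h\in D}e^{-\pi H(h,h)-\pi H(x,h)}=\frac{1}{\operatorname{vol}\mathcal K/D}\sum_{g\in D^!}e^{-\pi H(g,g)-\pi H(x,g)}.\tag{0.1}$$

The e-print omits the volume factor, which is necessary: see Remark (i) in 2.2.

We know of two lines of proof of (0.1) in the literature.

(i) The direct proof in [Ma3] applies Poisson summation and computes the Fourier transform of the summand. It writes $H$ as a real block matrix, solves for a complex vector that completes the square, evaluates the form on that vector, and integrates a complex translate of a Gaussian. In complex dimension one, the same transform is evaluated in [GreTh] on the way to Perelomov's identity.

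(ii) As Manin notes, (0.1) is also a case of Rieffel's associativity relation [Ri], known in signal analysis as the Fundamental Identity of Gabor analysis. This viewpoint is developed in [LuMa], and concise proofs of the identity appear in [FeLu], [GrKo] and [FaSt]. Besides Poisson summation, this route needs the orthogonality relations for matrix coefficients, and hence Plancherel's theorem. To reach (0.1) it also needs the answer to (a), which is obtained in [Ma3] and [EeK] by completing another square.

We keep the periodization behind Poisson's formula, which both lines share, and dispense with the rest. Translation invariance of the measure gives

$$\int_{\mathcal K}e^{-\pi H(w+x,\,w)}\,d\nu_w=\int_{\mathcal K}e^{-\pi H(w,\,w-x)}\,d\nu_w .\tag{0.2}$$

The left side is holomorphic in $x$ and the right side is antiholomorphic, so both are constant. One more translation expresses every Fourier coefficient through this constant. The constant equals 1 because some lattice is its own dual. Question (a) is answered in the same way, with unitarity in place of translation invariance.

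The theorems are Manin's, and the ingredients are classical. The value of (0.2) is a special case of Bargmann's reproducing formula [Ba], which we do not use. The holomorphic dependence of coherent states on their parameter, used for (a), is familiar from [Ba] and [Mu]. Finding the constant in a transformation law at a fixed point is an old device in the theory of theta functions. Our contribution is only the short argument assembled from these ideas, which we have not seen elsewhere.

**0.2. Plan of the paper.** §1 fixes the notation, in the normalizations of [Ma3], and states the two facts from analysis that we need. §2 proves Theorems 3.2.1 and 3.3.1 of [Ma3] for all dimensions, Kähler structures and lattices. A reader interested only in (0.1) needs just 1.1, 1.4 and 2.2.

## §1. Heisenberg representations and quantum tori

**1.1. Kähler structure and dual lattices.** Let $\mathcal K=\mathbf R^N\times\mathbf R^N$, with Lebesgue measure $\nu$ and symplectic form

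$$A(x,y)=x_1^ty_2-x_2^ty_1 .$$

Fix a complex symmetric matrix $T=R+iS$, with $R,S$ real and $S$ positive definite. The coordinate $\underline x=Tx_1+x_2$ makes $\mathcal K$ a complex vector space. Put

$$H(x,y):=\underline x^{\,t}S^{-1}\underline y^{\,*},$$

where $*$ is complex conjugation. This is a positive Hermitian form, linear in $x$ and antilinear in $y$. Its imaginary part is $x_1^t(Ry_1+y_2)-(Rx_1+x_2)^ty_1=A(x,y)$, that is,

$$2iA(x,y)=H(x,y)-H(y,x).\tag{1.1}$$

For a lattice $D\subset\mathcal K$ of full rank, let $v_D=\operatorname{vol}\mathcal K/D$ and

$$D^!:=\{g\in\mathcal K\mid A(h,g)\in\mathbf Z\ \text{ for all } h\in D\}.$$

Since $A$ is nondegenerate, the characters of $\mathcal K/D$ are exactly the functions $w\mapsto e^{-2\pi iA(w,g)}$, $g\in D^!$. The lattice $\mathbf Z^{2N}$ is its own dual and has covolume 1.

**1.2. Two models.** In *Model I*, an element $h\in\mathcal K$ acts on $L_2(\mathbf R^N)$ by

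$$(U_hf)(s)=e^{2\pi i\,s^th_2+\pi i\,h_1^th_2}f(s+h_1).\tag{1.2}$$

This operator is unitary, with inverse $U_{-h}$. The scalar product is linear in its first argument. The *theta vector* of [Sch] is $f_T(s)=e^{\pi i\,s^tTs}$.

In *Model II$_T$*, the Fock model, $h$ acts on holomorphic functions on $\mathcal K$ by

$$(U'_hF)(x)=e^{-\pi H(x,h)-\frac{\pi}{2}H(h,h)}F(x+h).\tag{1.3}$$

The *vacuum vector* $\mathbf 1$ is the constant function 1.

**1.3. Quantum tori and quantum thetas.** The algebra $C^\infty(D,\alpha)$ is formed by the series $\sum_{h\in D}a_he(h)$ with rapidly decreasing coefficients, multiplied by the rule

$$e(g)e(h)=\alpha(g,h)\,e(g+h),\qquad \alpha(g,h)=e^{\pi iA(g,h)}.\tag{1.4}$$

The symbol $e(h)$ acts as $U_h$ in Model I and as $U'_h$ in Model II$_T$. The second action is antilinear in the coefficients, but we apply it only to series with real coefficients. Rieffel's scalar product of two Schwartz functions is

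$${}_D\langle f,f'\rangle:=\sum_{h\in D}\langle f,U_hf'\rangle\,e(h).\tag{1.5}$$

A point $\xi\in\operatorname{Hom}(D,\mathbf C^*)$ acts on formal series by $\xi^*(e(h))=\xi(h)e(h)$. The operators $\Phi\mapsto c\,e(g)\,\xi^*(\Phi)$, $c\in\mathbf C^*$, form a central extension of $\operatorname{Hom}(D,\mathbf C^*)\times D$. A *multiplier* is a lift of a subgroup of this product to the extension. A series fixed by a multiplier is a *quantum theta function*.

**1.4. Two facts from analysis.**

(A) *A function on $\mathbf C^N$ which is both holomorphic and antiholomorphic is constant.* Indeed, all its first derivatives vanish.

(B) *A smooth function on a compact torus is the sum of its Fourier series at every point.*

Every integrand and summand below has Gaussian decay in the variable of integration or summation, locally uniformly in the other variables. The same holds for each of its derivatives. We may therefore differentiate under sums and integrals, and interchange them.

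## §2. Theta vectors and functional equations

**2.1. The scalar square of a theta vector.** For $g,h\in D$ put

$$C_g:=e^{-\frac{\pi}{2}H(g,g)},\qquad x_g^*(e(h)):=e^{-\pi H(g,h)}e(h),\qquad \Theta_D:=\sum_{h\in D}C_h\,e(h).$$

**2.1.1. Theorem** ([Ma3], Theorem 3.2.1). *(i) The theta vector satisfies*

$${}_D\langle f_T,f_T\rangle=\frac{1}{\sqrt{2^N\det S}}\;\Theta_D .\tag{2.1}$$

*The element $\Theta_D\in C^\infty(D,\alpha)$ is a quantum theta function, with*

$$C_g\,e(g)\,x_g^*(\Theta_D)=\Theta_D\qquad(g\in D).\tag{2.2}$$

*(ii) In Model II$_T$,*

$$(\Theta_D\mathbf 1)(x)=\sum_{h\in D}e^{-\pi H(h,h)-\pi H(x,h)}.\tag{2.3}$$

**Proof.** (i) Let $h$ vary over all of $\mathcal K$. By (1.2),

$$(U_hf_T)(s)=e^{2\pi i\,s^t\underline h+\pi i\,h_1^t\underline h}\,f_T(s).$$

From $\underline h^*=\underline h-2iSh_1$ we get $H(h,h)=\underline h^tS^{-1}\underline h-2i\,h_1^t\underline h$. Hence

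$$m(h):=e^{\frac{\pi}{2}H(h,h)}\langle U_hf_T,f_T\rangle=\int_{\mathbf R^N}e^{\frac{\pi}{2}\underline h^tS^{-1}\underline h+2\pi i\,s^t\underline h}\,|f_T(s)|^2\,ds$$

is holomorphic in $\underline h$. Unitarity gives $m(h)=\overline{m(-h)}$, so $m$ is also antiholomorphic. By (A),

$$m(h)=m(0)=\int_{\mathbf R^N} e^{-2\pi s^tSs}\,ds=(2^N\det S)^{-1/2}.$$

This number is real, so (1.5) yields (2.1).

Next, put $L_g\Phi:=C_g\,e(g)\,x_g^*(\Phi)$. By (1.4) and $A=\operatorname{Im}H$,

$$L_g\bigl(C_h\,e(h)\bigr)=C_gC_h\,e^{-\pi\operatorname{Re}H(g,h)}\,e(g+h)=C_{g+h}\,e(g+h).$$

Thus $L_gL_{g'}=L_{g+g'}$, so the $L_g$ form a multiplier. They permute the terms of $\Theta_D$, which proves (2.2).

(ii) Apply (1.3) to $F=\mathbf 1$, multiply by $C_h$, and sum over $h\in D$. ∎

**2.2. The functional equation for dual lattices.** We come to the main result.

**2.2.1. Theorem** ([Ma3], Theorem 3.3.1). *For every lattice $D\subset\mathcal K$ and every $x\in\mathcal K$,*

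$$\sum_{h\in D}e^{-\pi H(h,h)-\pi H(x,h)}=\frac1{v_D}\sum_{g\in D^!}e^{-\pi H(g,g)-\pi H(x,g)}.\tag{2.4}$$

*Equivalently, by (2.3), $\Theta_D\mathbf 1=v_D^{-1}\,\Theta_{D^!}\mathbf 1$.*

**Remarks.** (i) Formulas (3.18) and (3.19) of the e-print [Ma3] are printed without $v_D^{-1}$. Both sums are positive at $x=0$, so (2.4) shows that the printed form holds exactly when $v_D=1$. Its failure is visible directly for $D=2\mathbf Z^{2N}$, a proper subset of $D^!=\frac12\mathbf Z^{2N}$. The omission is only a slip: the factor is present in formula (2.5) of [Ma3] and in the Fundamental Identity of Gabor analysis.

(ii) In [Ma3] the dual torus is also made to act on the right, which replaces $g$ by $-g$. This does not affect $\Theta_{D^!}\mathbf 1$, because $C_{-g}=C_g$.

**Proof of Theorem 2.2.1.** The summands in (2.4) are values of the function

$$\varphi_x(w):=e^{-\pi H(w+x,\,w)}.$$

The translation $w\mapsto w-x$ gives

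$$\int_{\mathcal K}\varphi_x(w)\,d\nu_w=\int_{\mathcal K}e^{-\pi H(w,\,w-x)}\,d\nu_w .\tag{2.5}$$

The left side is holomorphic in $x$ and the right side is antiholomorphic. By (A), both equal a constant $c$, which involves neither $x$ nor $D$.

For any $g\in\mathcal K$ we have

$$\varphi_x(w+g)\,e^{2\pi iA(w,g)}=\varphi_x(g)\,\varphi_{x+2g}(w),\tag{2.6}$$

because by (1.1) the exponent on each side is $-\pi\,[H(w+x,w)+2H(g,w)+H(g+x,g)]$. Integrate (2.6) over $w$, using $A(w,g)=A(w+g,g)$ on the left:

$$\int_{\mathcal K}\varphi_x(w)\,e^{2\pi iA(w,g)}\,d\nu_w=c\,\varphi_x(g).\tag{2.7}$$

The function $w\mapsto\sum_{h\in D}\varphi_x(w+h)$ is smooth on $\mathcal K/D$. The translates of a fundamental domain tile $\mathcal K$, so its Fourier coefficient at $g\in D^!$ is the integral (2.7) divided by $v_D$. By (B),

$$\sum_{h\in D}\varphi_x(w+h)=\frac{c}{v_D}\sum_{g\in D^!}\varphi_x(g)\,e^{-2\pi iA(w,g)}.\tag{2.8}$$

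Take $D=D^!=\mathbf Z^{2N}$ and $x=w=0$. Then $v_D=1$ and the two sums are the same positive number, so $c=1$. For arbitrary $D$ and $x$, formula (2.8) at $w=0$ is now (2.4). ∎

**2.3. Comment: vectors other than the vacuum.** Leaving $w$ free in (2.8) gives more. For $y\in\mathcal K$, let $k_y(x):=e^{\pi H(x,y)}$, so that $k_0=\mathbf 1$. Replace $(x,w)$ by $(x-y,y)$ in (2.8) and multiply by $k_y(x)$. Using (1.1) and (1.3), we obtain

$$\sum_{h\in D}\varphi_x(h)\,k_y(-h)=\frac1{v_D}\sum_{g\in D^!}\varphi_x(g)\,k_y(x+g)=\frac1{v_D}\,(\Theta_{D^!}k_y)(x).$$

This is Janssen's representation of the Gaussian frame operator as a quantum theta (see [LuMa], [FaSt]), evaluated on an arbitrary coherent state. Theorem 2.2.1 is the case $y=0$.
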